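\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\title{Aharonov--Casher theorem for magnetic fields\\ of infinite total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Ms}{\overline{{\cal M}^*}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pe}{\Phi_{\rm eff}}
\newcommand{\jx}{\langle x\rangle}

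\begin{document}
\maketitle

\begin{abstract}
We count the zero modes of the two dimensional Pauli operator for measure
valued magnetic fields that may change sign and have infinite total variation.
The Aharonov--Casher formula remains valid when the flux is replaced by a
variational quantity, the effective flux, and we decide the integer case as
well. The only hypothesis is a mild bound on the concentration of the field,
and we prove that it is the weakest possible condition of its kind.
A second criterion needs no such hypothesis when the kernel is finite
dimensional. We also find the largest vector space of nonatomic fields on
which the classical formula holds.
\end{abstract}

\section{Introduction}

Let $H=[\boldsymbol{\sigma}\cdot(-i\nabla+{\bf A})]^2$ be the Pauli operator
on $L^2(\bR^2,\bC^2)$ with magnetic field $B=\operatorname{curl}{\bf A}$.
For bounded fields of compact support, the theorem of Aharonov and Casher
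\cite{AC} says that
\begin{equation}
 \dim\Ker H=\lfloor|\Phi|\rfloor,\qquad \Phi=\frac1{2\pi}\int B .
\label{AC}
\end{equation}
Throughout, $\lfloor t\rfloor$ is the number of positive integers strictly
smaller than $t\in[-\infty,\infty]$.

Erd\H os and Vougalter \cite{EV} defined $H$ for every field that is a locally
finite signed measure $\mu$. They proved (\ref{AC}) when $\mu$ has finite total
variation, with the proviso that for integer $\Phi\ne0$ the dimension may also
be $|\Phi|$. They also constructed a bounded field without zero modes for which
$$
 \Phi(r):=\frac1{2\pi}\,\mu(\{|x|\le r\})
$$
tends to a limit greater than $1$, and they asked for the most general class
of fields for which the theorem holds. We study two forms of this problem.

\medskip
(i) What determines $\dim\Ker H$ when the total variation is infinite?

\medskip
(ii) For which fields does (\ref{AC}) itself survive?

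\medskip
Rozenblum and Shirokov \cite{RS1} proved that a nonnegative field of infinite
flux has infinitely many zero modes, as do several classes of perturbations of
such fields. In \cite{RS2} they studied fields that take one value in a sector
and a value of the opposite sign outside it. They found zero modes for
sufficiently narrow sectors and none for sectors sufficiently close to a half
plane, under restrictions on the two values. Zero modes correspond to entire
functions in a weighted $L^2$ space. Borichev, Le and Youssfi \cite{BLY}
computed the dimension of this space for all subharmonic weights, that is, for
$\mu\ge0$. They asked which non-subharmonic weights give a finite dimensional
space \cite[Remark 2.7]{BLY}.

Our answer to (i) is Theorem \ref{main}. We test the field against a family of
cutoff functions $\chi_\rho$, modelled on the normalized Green functions of
large domains. We add an entropy term and take the lower limit:
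$$
 \Pe(\mu)=\liminf_{\rho}\left[\frac1{2\pi}\int\chi_\rho\,\rd\mu
 +\frac{\int\rho\log(|x|^2\rho)}{2\int\rho\log|x|}\right]
$$
(see Definition \ref{eff}). The number of spin-down zero modes is then
$\lfloor\Pe\rfloor$, finite or infinite. If $\Pe$ is a positive integer there
may be one more, and the theorem says exactly when. The hypothesis is that a
concentration index $\tau(\mu)$ of the positive part $\mu_+$ vanishes. This
holds for all measures of finite total variation, for all polynomially bounded
fields, and for all uniformly separated arrays of reduced Aharonov--Bohm
solenoids. Under the weaker hypothesis $\tau<\infty$, the spin-down kernel is
finite dimensional if and only if $\Pe<\infty$. This answers the question of
\cite{BLY} for such weights. Both hypotheses are optimal: whenever a positive
measure violates one of them, the corresponding conclusion fails for some field
below that measure (Theorem \ref{opt}). If $\Phi(r)$ is bounded, a larger family
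of cutoffs gives the exact dimension with no hypothesis on $\tau$.

Our answer to (ii) is Theorem \ref{classical}. The conclusion of \cite{EV}
holds whenever the flux exists as an improper integral with respect to all
cutoffs of logarithmic type. Among nonatomic fields, this is the largest vector
space containing $C_0^\infty$ on which it holds.

These criteria are variational, but they have explicit consequences.
If $\Phi(r)$ converges, then $B=o(|x|^{-2}\log|x|)$ suffices for the
Aharonov--Casher theorem, and $O$ in place of $o$ does not. The integer case
left undecided in \cite{EV} is settled by a one dimensional integral test
(Corollary \ref{explicit}). We also find the critical angle in the problem of
\cite{RS2}. For instance, a field equal to $1$ and $-1$ in two complementary
sectors has zero modes exactly when one of the openings is at most $\pi/6$
(Proposition \ref{sector}).

\medskip
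The proof of Theorem \ref{main} has two stages. Convex duality produces a
subharmonic substitute for the logarithm of a zero mode, and a theorem of
Khabibullin and Baiguskarov \cite{KB} is used to replace it by an entire
function. The duality between subharmonic minorants and Jensen measures is
classical, see \cite{CR,Kh}. Its version with entropy, and the same two stage
scheme, appear in the recent work of Hou and Yang \cite{HY} on uniqueness sets
of the Bargmann--Fock space. They also describe an earlier entropy criterion of
Hou and Ma for exact zero sets. In our language, and up to the choice of test
densities, \cite[Theorem 1.1]{HY} is the case $n=1$,
$\mu=2\,\rd x-2\pi\sum_j\delta_{z_j}$ of Theorem \ref{main} (ii).

For general fields there is a new obstruction. Zeros of entire functions have
integer multiplicities, whereas subharmonic functions may carry fractional
masses. The index $\tau$ measures this effect. We do not determine the dimension
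for all fields with $\tau=\Pe=\infty$; for nonnegative ones it is infinite by
\cite{RS1,BLY}. In fact no criterion that is convex in the field, as ours are,
can cover all fields:

\begin{counterexample}\label{cont}
There are smooth magnetic fields $B_0\le B_1$, each with infinitely many
spin-down zero modes, and a number $0<t<1$, such that $\Ker H=\{0\}$ for the
field $(1-t)B_0+tB_1$.
\end{counterexample}

\section{Definition of the effective flux}

We identify $\bR^2$ with $\bC$ and write $\jx=(1+|x|^2)^{1/2}$. The open disc
with center $a$ and radius $\delta$ is $D(a,\delta)$, and $\Av_D$ is the average
over $D$. Subharmonic functions are not identically $-\infty$. Harmonic and
subharmonic functions are defined on the whole plane unless we say otherwise.

\subsection{The Pauli operator and its kernel}

A {\it field} is a real Radon measure $\mu=\mu_+-\mu_-$ with $\mu(\{x\})<2\pi$
for all $x$. A {\it potential} of $\mu$ is a real $h\in L^1_{loc}$ with
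$\Delta h=\mu$. Potentials exist, belong to $W^{1,1}_{loc}$, and are unique up
to a harmonic function. Set
$$
 \cF(h):=\Big\{f\mbox{ entire}:\int|f|^2e^{-2h}<\infty\Big\},
 \qquad N(\mu):=\dim\cF(h).
$$
The dimension does not depend on the choice of $h$.

Let $\Ms$ be the set of fields whose point masses all lie in $(-2\pi,2\pi)$.
For $\mu\in\Ms$, the Pauli operator is defined in \cite[Theorem 2.5]{EV} by the
form
$$
 4\int|\partial_{\bar z}(e^{-h}\psi_+)|^2e^{2h}
 +4\int|\partial_z(e^{h}\psi_-)|^2e^{-2h}
$$
on its maximal domain. For an arbitrary Radon measure, the point masses are
first reduced modulo $2\pi$ to $[-\pi,\pi)$ by a gauge transformation, and our
results apply to the reduced measure. The kernel consists of the spinors
$(e^hg,e^{-h}\bar f)$ with $g\in\cF(-h)$ and $f\in\cF(h)$. Hence
$$
 \dim\Ker H=N(\mu)+N(-\mu).
$$
At most one of the two terms is nonzero, since $fg$ is entire and integrable.
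It is therefore enough to study $N(\mu)$.

For a disc $D$ of radius $\delta$ put
$$
 p_D(x):=\frac1{2\pi}\int_D\log\frac{2\delta}{|x-y|}\,\mu_+(\rd y).
$$
In $D$ we have $p_D\ge0$ and $\Delta(-h-p_D)=\mu_-$. Thus $-h-p_D$ agrees almost
everywhere with a subharmonic function on $D$. The next estimate is well known,
see \cite{BM} and \cite[Section 2.3]{EV}.

\begin{lemma}\label{exp}
If $\mu_+(D)\le2\pi\theta$ with $\theta<1$, then
$\Av_De^{2p_D}\le4/(1-\theta)$. In particular, $e^{-2h}\in L^1_{loc}$.
\end{lemma}

{\it Proof.} By Jensen's inequality, $e^{2p_D(x)}$ is at most an average over
$y\in D$ of $(2\delta/|x-y|)^{2\theta}$. The integral of this function over
$|x-y|<2\delta$ is $4\pi\delta^2/(1-\theta)$. Every point is the center of a
disc with $\mu_+(D)<2\pi$, and $-h-p_D$ is locally bounded above in $D$.
$\Box$

\begin{lemma}\label{div}
Let $n\ge1$. Then $N(\mu)\ge n$ if and only if there is an entire
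$f\not\equiv0$ with
\begin{equation}
 \int\jx^{2n-2}|f|^2e^{-2h}<\infty .
\label{fn}
\end{equation}
If $n\le N(\mu)<\infty$, then $f$ can be chosen without zeros.
\end{lemma}

{\it Proof.} If (\ref{fn}) holds, then $f,zf,\dots,z^{n-1}f\in\cF(h)$.
Conversely, if $N(\mu)\ge n$, some nonzero element of $\cF(h)$ is divisible by
$z^{n-1}$, and the quotient satisfies (\ref{fn}) because
$e^{-2h}\in L^1_{loc}$. For the last claim we may take $n=N(\mu)$. If $f(a)=0$,
then $f/(z-a)$ satisfies (\ref{fn}) with $n+1$, which is impossible. $\Box$

\begin{definition}
The {\bf concentration index} of $\mu$ is
$$
 \tau(\mu):=\inf_{M\ge0}\ \limsup_{|a|\to\infty}
 \frac{\log\Av_{D}e^{2p_{D}}}{2\log|a|}\in[0,\infty],
 \qquad D=D(a,|a|^{-M}).
$$
\end{definition}

The index depends only on $\mu_+$ and is monotone in it. By Lemma \ref{exp},
$\tau(\mu)=0$ whenever
$$
 \limsup_{|a|\to\infty}\mu_+\big(D(a,|a|^{-M})\big)<2\pi
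 \qquad\mbox{for some }M .
$$
This covers the three classes named in the Introduction.

\subsection{Cutoff functions and fluxes}

Fix a smooth radial subharmonic function $\ell$ with $\ell(x)=\log|x|$ for
$|x|\ge1$. For $R\ge2$, consider the bounded, compactly supported probability
densities $\rho$ that vanish for $|x|<R$. Let $\cJ_R$ consist of those for which
$$
 \int u\rho\ge u(0)
$$
for all subharmonic $u$; these are the Jensen densities. Let
$\cH_R\supset\cJ_R$ consist of those for which $\int u\rho=u(0)$ for all
harmonic $u$. Radial densities belong to both classes. For $\rho\in\cH_R$ put
$$
 L(\rho):=\int\rho\log|x|,\qquad
 G_\rho(x):=\int\log|x-y|\,\rho(y)\,\rd y-\ell(x),\qquad
 \chi_\rho:=\frac{G_\rho}{L(\rho)} .
$$
The function $G_\rho$ is $C^1$, and $\Delta G_\rho=2\pi\rho-\Delta\ell$. It has
compact support, since $\int z^m\rho=0$ for $m\ge1$. If $\rho\in\cJ_R$, then
$G_\rho\ge0$: for $|x|\ge1$ take $u=\log|x-\cdot|$, and for $|x|\le1$ use
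$\ell\le0$. Moreover,
\begin{equation}
 L(\rho)\ge\log R,\qquad
 |G_\rho(x)-L(\rho)|\le\log2+|\ell(x)|\quad\mbox{for }|x|\le R/2 .
\label{toone}
\end{equation}
So $\chi_\rho\to1$ locally uniformly as $R\to\infty$. Mollifying $G_\rho$ and
integrating by parts gives
\begin{equation}
 \frac1{2\pi}\int G_\rho\,\rd\mu=\int h\rho-\frac1{2\pi}\int h\,\Delta\ell .
\label{parts}
\end{equation}

\begin{definition}\label{eff}
Let
$$
 E_\mu(\rho):=\frac1{2\pi}\int G_\rho\,\rd\mu+\frac12\int\rho\log(|x|^2\rho).
$$
The {\bf effective flux} of $\mu$ is
$$
 \Pe(\mu):=\lim_{R\to\infty}\ \inf_{\rho\in\cJ_R}\frac{E_\mu(\rho)}{L(\rho)}
 \in[-\infty,\infty].
$$
For $\alpha\in\bR$, we say that $\mu$ satisfies $({\rm J}_\alpha)$ if
$E_\mu-\alpha L$ is bounded below on $\cJ_2$. It satisfies $({\rm H}_\alpha)$ if
$E_\mu-\alpha L$ is bounded below on $\cH_2$.
\end{definition}

These notions involve only the field, not a potential. Let $\rho_R$ be the
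uniform density on $R<|x|<2R$. Its entropy term is independent of $R$, and
$\chi_{\rho_R}$ is radial and nonincreasing. Since
$\frac1{2\pi}\int\chi\,\rd\mu=-\int_0^\infty\chi'(r)\Phi(r)\,\rd r$ for radial
$\chi$, we obtain
\begin{equation}
 \Pe(\mu)\le\liminf_{R\to\infty}\frac1{2\pi}\int\chi_{\rho_R}\,\rd\mu
 \le\limsup_{r\to\infty}\Phi(r).
\label{disc}
\end{equation}

The effective flux is not linear in $\mu$. For question (ii) we need a linear
notion. Put
$$
 I(\chi):=\int|\Delta\chi|\,\log\big(2+|x|+|\Delta\chi|\big),
$$
and note that $I(\chi+\xi)\le4I(\chi)+4I(\xi)$.

\begin{definition}\label{flux}
A {\bf cutoff sequence} is a sequence of real functions $\chi_j\in C_0^\infty$
such that $\chi_j\to1$ locally uniformly and $\sup_jI(\chi_j)<\infty$. A field
$\mu$ {\bf has flux} $\Phi\in\bR$ if $\frac1{2\pi}\int\chi_j\,\rd\mu\to\Phi$ for
every cutoff sequence.
\end{definition}

By mollification, nothing changes if we admit compactly supported $C^1$
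functions with bounded Laplacian, and we do so. Then $\chi_{\rho_j}$ is a cutoff
sequence.

Every cutoff sequence is uniformly bounded. Indeed, since $\int\Delta\chi=0$,
$$
 \chi(x)=\frac1{2\pi}\int\log\frac{|x-y|}{\jx}\,\Delta\chi(y)\,\rd y,
 \qquad
 \Big|\log\frac{|x-y|}{\jx}\Big|\le\log(2\langle y\rangle)+\log_+\frac1{|x-y|},
$$
and $\|\chi\|_\infty\le C(1+I(\chi))$ follows from Young's inequality
\begin{equation}
 ab\le a\log(1+a)+e^b,\qquad a,b\ge0 .
\label{young}
\end{equation}
By dominated convergence, a field of finite total variation has flux
$\frac1{2\pi}\mu(\bR^2)$.

\subsection{Duality}

The following lemma is a version of the Jensen--entropy duality of
\cite[Section 1.3]{HY} for an arbitrary weight. We prove it by separation.

\begin{lemma}\label{dual}
Let $\varphi\in L^1_{loc}$ be real and $R\ge2$. Then
$\int\rho\,(\varphi+\log\rho)$ is bounded below on $\cJ_R$ if and only if there
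is a subharmonic $u$ with $\int_{|x|>R}e^{u-\varphi}<\infty$. The same holds for
$\cH_R$ and harmonic $u$.
\end{lemma}

{\it Proof.} Suppose that $u$ exists. After a Poisson modification in the unit
disc we have $u(0)>-\infty$. Jensen's inequality gives
$$
 u(0)-\int\rho\,(\varphi+\log\rho)\le\int\rho\,(u-\varphi-\log\rho)
 \le\log\int_{|x|>R}e^{u-\varphi}.
$$

Conversely, let $-C_0$ be a lower bound. For integers $j>R$ put
$\Omega_j:=\{R<|x|<j\}$ and
$$
 \cV_j:=\Big\{v\in L^1(\Omega_j):\int_{\Omega_j}e^{v-\varphi}\le e^{C_0}\Big\}.
$$
This set is nonempty and convex. Let $\cK$ be the convex cone of subharmonic
functions with $u(0)\ge0$. We claim that $\cK$ and $\cV_j$ have distance zero in
$L^1(\Omega_j)$. If not, the Hahn--Banach theorem gives a nonzero
$\rho\in L^\infty(\Omega_j)$ with
\begin{equation}
 \sup_{v\in\cV_j}\int\rho v<\inf_{u\in\cK}\int\rho u .
\label{sep}
\end{equation}
The set $\cV_j$ is stable under subtraction of nonnegative integrable functions.
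So $\rho\ge0$, and we normalize $\int\rho=1$. Since $\cK$ is a cone, the right
side of (\ref{sep}) is zero. Applying this to $u-u(0)$ shows that
$\rho\in\cJ_R$. But for $0<\ep<1$ the function
$$
 v=C_0+\varphi+\log\big((1-\ep)\rho+\ep/|\Omega_j|\big)
$$
belongs to $\cV_j$ and satisfies $\int\rho v\ge\log(1-\ep)$. Letting $\ep\to0$
contradicts (\ref{sep}).

Choose $u_j\in\cK$ and $v_j\in\cV_j$ with
$\|u_j-v_j\|_{L^1(\Omega_j)}\le2^{-j}$. Since
$v_j\le e^{v_j-\varphi}+|\varphi|$, the positive parts of the $u_j$ are bounded
in $L^1(\Omega_m)$ for every $m$. By the submean inequality and the maximum
principle, the $u_j$ are locally uniformly bounded above in the plane. As
$u_j(0)\ge0$, a subsequence converges in $L^1_{loc}$ and almost everywhere to a
subharmonic $u$ \cite[Theorem 4.1.9]{Ho}. Along it $v_j\to u$ almost everywhere
on $|x|>R$, and Fatou's lemma gives $\int_{|x|>R}e^{u-\varphi}\le e^{C_0}$.

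For $\cH_R$, use the harmonic functions in $\cK$. Their limit is harmonic.
$\Box$

\begin{corollary}\label{relax}
A field satisfies $({\rm J}_\alpha)$ if and only if there is a subharmonic $u$
with
\begin{equation}
 \int\jx^{2\alpha-2}e^{2(u-h)}<\infty .
\label{ualpha}
\end{equation}
It satisfies $({\rm H}_\alpha)$ if and only if there is a harmonic such $u$.
Moreover, $\Pe(\mu)$ is the supremum of all $\alpha$ for which
$({\rm J}_\alpha)$ holds.
\end{corollary}

{\it Proof.} Take $\varphi=2h-(2\alpha-2)\log|x|$. By (\ref{parts}),
$E_\mu-\alpha L$ differs from $\frac12\int\rho(\varphi+\log\rho)$ by a constant.
Since $e^{-2h}\in L^1_{loc}$, Lemma \ref{dual} gives both equivalences, even
with any $R\ge2$ in place of $2$. If $\alpha<\Pe$, then $E_\mu-\alpha L\ge0$ on
some $\cJ_R$, so $({\rm J}_\alpha)$ holds. Conversely, $({\rm J}_\alpha)$
implies $\Pe\ge\alpha$ because $L\ge\log R$ on $\cJ_R$. $\Box$

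\section{Aharonov--Casher theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be a field and $n\ge1$ an integer.

(i) We always have
$({\rm H}_n)\Rightarrow N(\mu)\ge n\Rightarrow({\rm J}_n)$. In particular,
$N(\mu)\le\max(\Pe(\mu),0)$.

(ii) If $\tau(\mu)=0$, then $N(\mu)\ge n$ if and only if $({\rm J}_n)$ holds.
Hence
$$
 N(\mu)=\lfloor\Pe(\mu)\rfloor,
$$
except that $N(\mu)=m$ when $\Pe(\mu)$ is a positive integer $m$ and
$({\rm J}_m)$ holds.

(iii) If $\tau(\mu)<\infty$, then $N(\mu)\ge\lfloor\Pe(\mu)-\tau(\mu)\rfloor$.
Hence $N(\mu)<\infty$ if and only if $\Pe(\mu)<\infty$.

(iv) If $N(\mu)<\infty$, then $N(\mu)\ge n$ if and only if $({\rm H}_n)$ holds.
This applies whenever $\Pe(\mu)<\infty$, and in particular whenever $\Phi(r)$ is
bounded above.
\end{theorem}

For $\rho\in\cJ_2$, the quantity $E_\mu(\rho)$ is affine and nondecreasing in
$\mu$. So we obtain

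\begin{corollary}
Let $\tau(\mu)=0$. Then $N(\mu)\ge N(\mu')$ for every field $\mu'\le\mu$. If
$\mu$ is a convex combination of fields $\mu_0$ and $\mu_1$, then
$N(\mu)\ge\min(N(\mu_0),N(\mu_1))$. $\Box$
\end{corollary}

We use the following result of Khabibullin and Baiguskarov
\cite[Corollary 2]{KB}, restated in \cite[Theorem 1]{Kh2}. {\it For every
subharmonic $u$ and every $q\ge0$ there is an entire $f\not\equiv0$ such that}
\begin{equation}
 \log|f(x)|\le\Av_{D(x,(1+|x|)^{-q})}u\qquad\mbox{\it for all }x .
\label{KB}
\end{equation}

{\it Proof of Theorem \ref{main}.} Step 1. If $f\not\equiv0$ is entire, then
$\log|f|$ is subharmonic. The harmonic functions are exactly the functions
$\log|f|$ with $f$ entire and free of zeros. Thus (i) and (iv) follow from
Lemma \ref{div}, Corollary \ref{relax} and (\ref{disc}).

\medskip
Step 2. Suppose that $({\rm J}_\alpha)$ holds and $\tau(\mu)<T<\infty$. We show
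that there is an entire $f\not\equiv0$ with
\begin{equation}
 \int\jx^{2(\alpha-T)-2}|f|^2e^{-2h}<\infty .
\label{loss}
\end{equation}
Choose $M\ge0$ so that the discs $D_a:=D(a,\delta)$, $\delta=|a|^{-M}$, satisfy
$\Av_{D_a}e^{2p_{D_a}}\le|a|^{2T}$ for all large $|a|$. Take $u$ as in
(\ref{ualpha}), and take $f$ as in (\ref{KB}) with $q=M+1$.

Fix a large $a$ and put $D_a':=D(a,\delta/2)$. Let $s$ be the subharmonic
representative of $-h-p_{D_a}$ on $D_a$, so that $s\le-h$ almost everywhere.
For $x\in D_a'$ we have $(1+|x|)^{-q}\le\delta/2$ and
$D(x,\delta/2)\subset D_a$. Averages of $u$ increase with the radius, so
$$
 \log|f(x)|+s(x)\le\Av_{D(x,\delta/2)}(u+s)\le\Av_{D(x,\delta/2)}(u-h).
$$
Jensen's inequality now gives
$$
 |f(x)|^2e^{2s(x)}\le\frac4{|D_a|}\int_{D_a}e^{2(u-h)},\qquad x\in D_a'.
$$
Multiply by $e^{2p_{D_a}(x)}$ and integrate over $D_a'$. The result is
$$
 \int_{D_a'}|f|^2e^{-2h}\le4|a|^{2T}\int_{D_a}e^{2(u-h)} .
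$$
We multiply this by $|a|^{2(\alpha-T)-2+2M}$ and integrate over all large $a$.
For large $|x|$, the sets $\{a:x\in D_a'\}$ and $\{a:x\in D_a\}$ have area
comparable to $|x|^{-2M}$, and $|a|$ is comparable to $|x|$ on them. Fubini's
theorem, (\ref{ualpha}) and $e^{-2h}\in L^1_{loc}$ yield (\ref{loss}).

\medskip
Step 3. If $n<\Pe-\tau$, choose $\alpha<\Pe$ and $T>\tau$ with $\alpha-T\ge n$.
Then $N(\mu)\ge n$ by (\ref{loss}) and Lemma \ref{div}. Together with (i), this
proves (iii).

Finally, let $\tau=0$, assume $({\rm J}_n)$, and take $u$ as in (\ref{ualpha})
with $\alpha=n$. If $u$ is harmonic, then $({\rm H}_n)$ holds and $N(\mu)\ge n$.
Otherwise the restriction of $\Delta u$ to some disc has mass $2\pi\ep>0$. Its
logarithmic potential $u_0$ equals $\ep\log|x|+O(1)$ at infinity, and $u-u_0$
has a subharmonic representative. This function satisfies (\ref{ualpha}) with
$\alpha=n+\ep$. Hence $\Pe>n$, and $N(\mu)\ge n$ by (iii). This proves (ii).
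$\Box$

\bigskip
We turn to question (ii). The dimension formula of \cite[Theorem 3.1]{EV},
including the direction of the spin, can be written as
\begin{equation}
 \lfloor\pm\Phi\rfloor\le N(\pm\mu)\le\max(\pm\Phi,0)
 \qquad\mbox{for both signs}.
\label{ACform}
\end{equation}

\begin{theorem}\label{classical}
Let $\mu\in\Ms$ and $\Phi\in\bR$. The following are equivalent, and they imply
(\ref{ACform}).

(a) $\mu$ has flux $\Phi$ in the sense of Definition \ref{flux}.

(b) $\mu$ has a potential $\Phi\ell+w$ such that for every $t>0$ there is an $R$
with $\int_{|x|>R}e^{t|w|}|x|^{-3}<\infty$.

\noindent
If $\mu$ has no atoms, they are also equivalent to

(c) For all $t\in\bR$ and all real $B\in C_0^\infty$, the field $t\mu+B$
satisfies (\ref{ACform}) with $t\Phi+\frac1{2\pi}\int B$ in place of $\Phi$.
\end{theorem}

{\it Remark.} Suppose that (\ref{ACform}) holds on a vector space of nonatomic
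fields containing $C_0^\infty$, where $\Phi$ is any linear extension of
$\frac1{2\pi}\int$. By the theorem, every field in that space has a flux, and
$\Phi$ is this flux.

\medskip
{\it Proof.} Write a potential of $\mu$ as $\Phi\ell+w$. We use an intermediate
statement:

\smallskip
$(*)$ For each real $t\ne0$ there are a harmonic $g_t$ and an $R$ with
$\int_{|x|>R}e^{t(g_t-w)}|x|^{-3}<\infty$.

\medskip
Step 1: (a) implies $(*)$. Fix $t\ne0$. By Lemma \ref{dual} it is enough to show
that
$$
 Q(\rho):=t\int w\rho+\int\rho\log(|x|^3\rho)
$$
is positive on some $\cH_R$. Suppose instead that $Q(\sigma_j)\le0$ for some
$\sigma_j\in\cH_j$, $j\ge2$. Put
$$
 S_j:=\int\sigma_j\log(2+|x|+\sigma_j)\ge L(\sigma_j)\to\infty .
$$
Along a subsequence, $L(\sigma_j)/S_j\to c\in[0,1]$. By (\ref{toone}), the
functions $\xi_j:=G_{\sigma_j}/S_j$ tend to $c$ locally uniformly. Also
$I(\xi_j)$ is bounded, since $\Delta\xi_j=(2\pi\sigma_j-\Delta\ell)/S_j$. Hence
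$\xi_j+(1-c)\chi_{\rho_j}$ is a cutoff sequence, and (a) gives
$\frac1{2\pi}\int\xi_j\,\rd\mu\to c\Phi$. By (\ref{parts}) this means that
$\int w\sigma_j=o(S_j)$.

On the other hand, apply $s\log s\ge s\log_+s-1$ with $s=|x|^{5/2}\rho$. For
$|x|\ge2$ we get
$$
 \rho\log(|x|^3\rho)\ge\tfrac12\rho\log|x|+\rho\log_+\rho-|x|^{-5/2}
 \ge\tfrac16\rho\log(2+|x|+\rho)-|x|^{-5/2}.
$$
So $Q(\sigma_j)\ge S_j/6-o(S_j)$, a contradiction.

\medskip
Step 2: $(*)$ implies (b). Let $s<0<t$. Both $(g_t-w)_+$ and $(w-g_s)_+$ are
integrable against $|x|^{-3}$ at infinity, hence so is $(g_t-g_s)_+$. The mean
value property on $D(x,|x|/2)$ gives $g_t-g_s\le o(|x|)$, so this harmonic
function is constant. Thus all the $g_t$ agree up to constants, and (b) holds
with $w-g_1$ in place of $w$.

\medskip
Step 3: (b) implies (a). We must show that $\int w\Delta\chi_j\to0$ for every
cutoff sequence. Given $t>0$, take $R$ so large that the integral in (b) is at
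most $1$. Let $\eta\in C_0^\infty$, $0\le\eta\le1$, equal $1$ on $|x|\le R$.
Then $\Delta(\eta w)$ is a compactly supported measure of total mass zero, so
$\int\eta w\Delta\chi_j\to0$. Using (\ref{young}) with $a=|x|^3|\Delta\chi_j|$
and $b=t|w|$, we get
$$
 \int(1-\eta)|w\Delta\chi_j|\le\frac{4I(\chi_j)+1}{t}.
$$
Since $t$ is arbitrary, (a) follows.

\medskip
Step 4: (a) and (b) imply (\ref{ACform}). For $\ep>0$ and $t=2+4/\ep$ we have
$e^{2|w|}\le|x|^{\ep/2}+e^{t|w|}|x|^{-1}$. Hence
$\int\jx^{-2-\ep}e^{-2w}<\infty$. So (\ref{ualpha}) holds with $u=0$ for every
$\alpha<\Phi$, which gives $({\rm H}_\alpha)$. By (a) and (\ref{disc}),
$\Pe(\mu)\le\Phi$. Theorem \ref{main} (i) now gives (\ref{ACform}) for the upper
sign, and the same argument applies to $-\mu$.

\medskip
Step 5. Let $\mu$ have no atoms. Since (a) is linear in $(\mu,\Phi)$, it implies
(c). Conversely, assume (c) and let $t\ne0$. The field with potential
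$\frac t2w+\frac32\ell$ is $\frac t2\mu+\frac12(3-t\Phi)\Delta\ell$, and (c) says
that it has $N=1$. Lemma \ref{div} provides an entire $f$ without zeros such
that $\int|f|^2e^{-tw}\jx^{-3}<\infty$. This is $(*)$ with
$g_t=\frac2t\log|f|$. $\Box$

\begin{corollary}\label{explicit}
(i) Let $B\in L^1_{loc}$ satisfy $B(x)=o(|x|^{-2}\log|x|)$ at infinity, and let
$\Phi(r)\to\Phi\in\bR$. Then (\ref{ACform}) holds. This is false with $O$ in
place of $o$.

(ii) Let $\mu$ be a field with $\Phi(r)$ bounded and
$\limsup_{r\to\infty}|\mu|(\{r\le|x|\le2r\})<2\pi$, for example any field of
finite total variation. Then for $n\ge1$ we have $N(\mu)\ge n$ if and only if
\begin{equation}
 \int_1^\infty\exp\Big(2\int_1^r\big(n-\Phi(s)\big)\frac{\rd s}s\Big)
 \frac{\rd r}r<\infty .
\label{test}
\end{equation}
\end{corollary}

{\it Proof.} In both cases
$h(x):=\frac1{2\pi}\int\log\big(|x-y|/\max(1,|y|)\big)\mu(\rd y)$ is a
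potential. Its mean over the circle of radius $r\ge1$ about the origin is
$\bar h(r)=\int_1^r\Phi(s)\,\rd s/s$, and
\begin{equation}
 h(x)-\bar h(|x|)=\frac1{2\pi}\int\log\frac{|x-y|}{\max(|x|,|y|)}\,\mu(\rd y),
 \qquad|x|\ge1 .
\label{osc}
\end{equation}
For $|x-y|\ge|x|/10$, the integrand is $O\big(\min(|x|/|y|,|y|/|x|)\big)$.

In case (i) it follows that (\ref{osc}) is $o(\log|x|)$. So
$h-\Phi\ell=o(\log|x|)$, and Theorem \ref{classical} (b) holds. For sharpness,
take a smooth $h$ that equals $(\frac32+\cos2\theta)\log r$ for $r\ge1$, in polar
coordinates. There $B=-4r^{-2}\log r\cos2\theta$ and $\Phi(r)=\frac32$. Since
$h\le\frac52\log r$, the space $\cF(h)$ consists of polynomials. It is trivial,
because $e^{-2h}\ge r^{-2}$ where $\cos2\theta\le-\frac12$.

In case (ii), let $|a|$ be large and $D=D(a,|a|/3)$. Then
$\mu_+(D)\le2\pi\theta$ with a fixed $\theta<1$, and (\ref{osc}) gives
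$h\ge\bar h(|a|)-p_D-C$ on $D':=D(a,|a|/6)$. By Lemma \ref{exp},
$\Av_{D'}e^{-2h}\le Ce^{-2\bar h(|a|)}$. Multiplying by $|a|^{2n-2}$ and
integrating in $a$, we see that (\ref{test}) implies (\ref{fn}) with $f=1$.
Conversely, let $f$ satisfy (\ref{fn}). The circular means of $\log|f|$ are
bounded below for $r\ge1$. Jensen's inequality on each circle gives
$\int_1^\infty r^{2n-1}e^{-2\bar h(r)}\rd r<\infty$, which is (\ref{test}).
$\Box$

\bigskip
Our last application concerns the fields of \cite{RS2}. Their spin-up kernel is
found by exchanging the two sectors and rescaling.

\begin{proposition}\label{sector}
Let $b>0$ and $0<\gamma<2\pi$. Let $B=-b$ in the sector $|\arg z|<\gamma/2$ and
$B=1$ outside it. Put $\gamma_0:=\arcsin\frac1{1+b}$. Then $N(B)=\infty$ if
$\gamma\le\gamma_0$, and $N(B)=0$ if $\gamma>\gamma_0$.
\end{proposition}

{\it Proof.} Let $\gamma\le\gamma_0$. Put $v=r^2\kappa(\theta)$, where
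$$
 4\kappa(\theta)=\begin{cases}
 \cot\gamma_0\cos2\theta-b,&|\theta|\le\gamma_0/2,\\
 1-\sin2|\theta|,&\gamma_0/2\le|\theta|\le\pi/4,\\
 0,&\pi/4\le|\theta|\le\pi .
 \end{cases}
$$
By the choice of $\gamma_0$, the function $\kappa$ is $C^1$. It is nonincreasing
in $|\theta|$, so $v\ge0$. In the three regions, $\Delta v=\kappa''+4\kappa$
equals $-b$, $1$ and $0$. Hence $B-\Delta v$ is bounded and nonnegative and has
infinite integral. By \cite{RS1}, the subspace $\cF(h-v)$ of $\cF(h)$ is
infinite dimensional.

Now let $\gamma>\gamma_0$. Then
$$
 m:=\int_{-\pi/4}^{\pi/4}B(e^{i\theta})\cos2\theta\,\rd\theta
 =1-(1+b)\sin\min(\gamma,\pi/2)<0 .
$$
We show that $({\rm J}_1)$ fails. For $0<\ep<1$ let
$g_\ep=(\operatorname{Re}z^{-2}-\ep)_+$ in the right half plane and $g_\ep=0$
elsewhere. This function has bounded support and is subharmonic away from $0$.
Take a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ for $|x|\le3$ and $\eta=1$
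for $|x|\ge4$. Put $W_\ep:=(\eta g_\ep)*\omega$, where
$\omega=\Delta\ell/2\pi$. Then $0\le W_\ep\in C_0^\infty$, $W_\ep=0$ for
$|x|\le2$, and
$$
 -C\,{\bf 1}(2\le|x|\le5)\le\Delta W_\ep\le C
$$
with $C$ independent of $\ep$. Let $\sigma$ be the uniform density on
$2<|x|<5$. For a small fixed $c>0$, the functions
$\sigma_\ep:=\sigma+c\,\Delta W_\ep$ are uniformly bounded probability
densities. They lie in $\cJ_2$ because $W_\ep\ge0$. Moreover,
$L(\sigma_\ep)=L(\sigma)$ and $G_{\sigma_\ep}=G_\sigma+2\pi cW_\ep$. Hence
$E_B(\sigma_\ep)\le C+c\int W_\ep B$.

We have $B*\omega=B$ except within distance $1$ of two rays, and
$g_\ep\le|x|^{-2}$. Integrating in polar coordinates, we find
$$
 \int W_\ep B=\int\eta g_\ep B+O(1)=\frac m2\log\frac1\ep+O(1)\to-\infty
 \qquad(\ep\to0).
$$
So $N(B)=0$ by Theorem \ref{main} (i). $\Box$

\section{Counterexamples}

By the monotonicity of $\tau$, if $\nu\ge0$ satisfies the hypothesis of part
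(ii) or (iii) of Theorem \ref{main}, then so does every field $\mu\le\nu$. We now
show that no other positive measure $\nu$ has the property that the exact count,
respectively the finiteness criterion, is valid for all $\mu\le\nu$.
Counterexample \ref{cont} will come from the same construction.

\begin{theorem}\label{opt}
Let $\nu\ge0$ be a field.

(i) If $\tau(\nu)>0$, there is $\mu\in\Ms$ with $\mu\le\nu$, $\Pe(\mu)>1$ and
$N(\mu)=0$.

(ii) If $\tau(\nu)=\infty$, there is $\mu\in\Ms$ with $\mu\le\nu$,
$\Pe(\mu)=\infty$ and $N(\mu)=0$.
\end{theorem}

{\it Proof.} Step 1. Let $0<T<\tau(\nu)$ and $0<\ep<1$. We claim that there are
points $a$ of arbitrarily large modulus $r$, and measures $0\le\lambda\le\nu$
carried by $D(a,1)$, of mass $2\pi\beta$ with $\beta\le1+\ep$, such that
\begin{equation}
 \int_{D(a,1)}e^{-2b}\ge r^{2+2T},\qquad\mbox{where}\quad
 b(x):=\frac1{2\pi}\int\log\Big|1-\frac xy\Big|\,\lambda(\rd y).
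\label{well}
\end{equation}
Choose $T<T'<\tau(\nu)$ and $M\ge T'/\ep$. There are arbitrarily large $a$ with
$\Av_De^{2p_D}\ge r^{2T'}$, where $D=D(a,\delta)$, $\delta=r^{-M}$, and $p_D$ is
formed with $\nu$. Write $\nu(D)=2\pi\beta'$. By Lemma \ref{exp},
$\beta'\ge1-4r^{-2T'}$. Put $\beta=\min(\beta',1+\ep)$ and
$\lambda=(\beta/\beta')\,\nu|_D$. On $D$ we have
$-b\ge(\beta/\beta')p_D+\beta\log(r/4\delta)$. Therefore
$$
 \int_De^{-2b}\ge c\,r^2\,(r/\delta)^{2(\beta-1)}\,
 \Av_De^{2(\beta/\beta')p_D}.
$$
If $\beta=1+\ep$, then $(r/\delta)^{2(\beta-1)}\ge r^{2T'}$ and the average is
at least $1$. If $\beta=\beta'$, then $(r/\delta)^{2(\beta-1)}\ge1-o(1)$ and the
average is at least $r^{2T'}$. This proves (\ref{well}).

\medskip
Step 2. We apply Step 1 successively, with parameters $T_k$ and $\ep_k\le1/16$
to be chosen below. We obtain $a_k,r_k,\lambda_k,\beta_k,b_k$ for $k\ge1$, and
we arrange that $r_1\ge10$ and $r_{k+1}\ge10r_k$. Put
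$$
 v_k(x):=\tfrac12\log(1+|x|^2/r_k^2),\qquad q_k:=b_k-\beta_kv_k,\qquad
 D_k:=D(a_k,r_k/2).
$$
The discs $D_k$ are disjoint. On $D_k$ we have $b_k\le0$ and $v_k\le1$. For
$y\in D(a_k,1)$ and $x\notin D_k$,
\begin{equation}
 \Big|\log\Big|1-\frac xy\Big|-v_k(x)\Big|
 \le C\min\Big(\frac{|x|}{r_k},\frac{r_k}{|x|}\Big)+\frac C{r_k}.
\label{lac}
\end{equation}
The sum of the right side over $k$ is bounded. With a background $h_0$ to be
chosen, define
$$
 h:=h_0+\sum_kq_k,\qquad\mu:=\Delta h,\qquad u:=\sum_k2\ep_kb_k .
$$
The tails of these series converge uniformly on any given compact set, and $u$
is subharmonic. By (\ref{lac}) and $\beta_k\le2$,
\begin{align}
 h&=h_0+\sum_kb_k{\bf 1}_{D_k}+O(1),\label{hest}\\
 h-u&\ge h_0-4\sum_k\ep_kv_k+\sum_k(1-2\ep_k)b_k{\bf 1}_{D_k}-C .\label{huest}
\end{align}
Since $(1-2\ep_k)\beta_k\le1-\ep_k$, Lemma \ref{exp} applied to
$(1-2\ep_k)\lambda_k$ on $D_k$ gives
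\begin{equation}
 \int_{D_k}e^{-2(1-2\ep_k)b_k}\le Cr_k^2/\ep_k .
\label{filled}
\end{equation}
Thus a small fractional mass removes the large integral in (\ref{well}). An
entire function would have to be small near $a_k$ instead.

\medskip
Step 3: proof of (i). Fix $0<T<\min(\tau(\nu),1)$, and let $T_k=T$ and
$\ep_k=2^{-k}T/16$. Since $\tau(\nu)>0$, the measure $\nu$ has infinite mass.
Let $h_0$ be the logarithmic potential of a compactly supported measure
$0\le\lambda_0\le\nu$ of mass $2\pi(1+T)$. Then $h_0=(1+T)\log|x|+O(1)$ at
infinity. Choose the $r_k$ so large that the $D_k$ miss the support of
$\lambda_0$ and $\sum_kr_k^{-T/2}/\ep_k<\infty$. Then $\mu\le\nu$ and
$\mu\in\Ms$.

We have $4\sum_k\ep_kv_k\le\frac T4\log\jx$. By (\ref{huest}) and
(\ref{filled}), condition (\ref{ualpha}) holds with $\alpha=1+T/2$. So
$\Pe(\mu)>1$.

By (\ref{hest}), $h\le(1+T)\log\jx+C$, so every $f\in\cF(h)$ is constant. But
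(\ref{well}) and (\ref{hest}) give $\int_{D_k}e^{-2h}\ge c>0$ for all $k$. Hence
$N(\mu)=0$.

\medskip
Step 4: proof of (ii). Let $T_k=k$, $\ep_k=1/16$, and $h_0=V/2$, where
$V:=\sum_kv_k$. By Step 1 we may assume $\beta_k\ge1/2$. Then
$\mu=\sum_k\lambda_k-\sum_k(\beta_k-\frac12)\Delta v_k\le\nu$ and $\mu\in\Ms$.
The function $V$ is Lipschitz, $V(x)/\log|x|\to\infty$, and
$e^V\le Cr_k^{k-1}$ on $D(a_k,1)$. The first two terms on the right of
(\ref{huest}) add up to $V/4$. With (\ref{filled}) this gives (\ref{ualpha}) for
every $\alpha$. So $\Pe(\mu)=\infty$.

Let $f\in\cF(h)$. Since $h\le V/2+C$, the mean value inequality on unit discs
gives $|f|\le Ce^{V/2}$. By (\ref{well}) and (\ref{hest}),
$\int_{D(a_k,1)}e^{-2h}\ge cr_k^2$. So there are points $\zeta_k\in D(a_k,1)$
with $|f(\zeta_k)|\le C/r_k$. Put
$$
 P_m(z):=\prod_{k>m}(1-z/\zeta_k).
$$
On the circles $|z|=2r_j$ we have $\log|P_m|\ge V-m\log\langle z\rangle-C$ by
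(\ref{lac}). Hence $f/P_m\to0$ uniformly on these circles as $j\to\infty$, and
the residue theorem gives
$$
 \frac{f(z)}{P_m(z)}=\sum_{k>m}\frac{f(\zeta_k)}{(z-\zeta_k)P_m'(\zeta_k)} .
$$
Since $|\zeta_{k+1}|\ge9|\zeta_k|$, we have
$|\zeta_kP_m'(\zeta_k)|\ge\prod_{i\ge1}(1-9^{-i})>0$. For fixed $z$ and
$m\to\infty$, the right side is therefore $O(\sum_{k>m}1/r_k)\to0$, while
$P_m(z)\to1$. Thus $f=0$ and $N(\mu)=0$. $\Box$

\bigskip
{\it Construction of Counterexample \ref{cont}.} We repeat Steps 2 and 4 with
$a_k=10^k$ and explicit measures $\lambda_k$. Let $\lambda_k$ be smooth,
nonnegative and rotationally symmetric about $a_k$, with mass $2\pi\beta$, where
$\beta=17/16$. Since $|x|^{-2\beta}$ is not locally integrable, (\ref{well})
holds with $T=k$ if the support of $\lambda_k$ is small enough. The functions
$h$ and $u$ are now smooth, and $N(\Delta h)=0$.

Also $N(-\Delta h)=0$. Indeed, $h\ge V/2-C$ outside the discs $D_k$. So every
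$g\in\cF(-h)$ tends to zero on the circles $|z|=2r_k$, and hence vanishes.

Set $t=\beta/8$ and
$$
 B_0:=\Delta(h-u),\qquad B_1:=\Delta(h-u+u/t).
$$
Then $B_0\le B_1$ and $(1-t)B_0+tB_1=\Delta h$. By Step 4, $\cF(h-u)$ contains
all polynomials. Rotational symmetry gives $b_k(z)\ge\beta\log|1-z/a_k|$, so
$u/t\ge\log|P|$ with $P(z)=\prod_k(1-z/a_k)$. Hence $\cF(h-u+u/t)$ contains all
polynomial multiples of $P$, and $N(B_0)=N(B_1)=\infty$. $\Box$

\end{document}
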